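# Monotone differential equations over long horizons: the optimal randomized complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of following the solution of $\dot x=-F(x)$ up to a large time $T$, when the field $F$ is monotone, $L$-Lipschitz and accessible only through its values. Under these assumptions, the randomized midpoint method has the best possible dependence on the accuracy, but its cost grows at least like $(LT)^{4/3}$. Our main result is an explicit randomized method that reaches relative accuracy $\varepsilon$ with $O(LT\varepsilon^{-2/3})$ evaluations of $F$, up to a logarithmic factor, in any dimension. The logarithmic factor disappears when $\varepsilon$ is polynomially small in $LT$. The analysis shows that the irregular part of the velocity is controlled by the dissipation of the flow, whose total amount does not depend on $T$. We also prove that every randomized algorithm needs order $LT\varepsilon^{-2/3}$ evaluations, and that every deterministic algorithm needs order $LT/\varepsilon$.

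## 1 Introduction

Differential equations driven by monotone vector fields arise in optimization, game theory and mechanics. They include gradient flows of convex functions, saddle-point dynamics (Arrow et al., 1958) and discretized wave equations with nonlinear damping. Two solutions of such an equation never move apart (Brézis, 1973), so it makes sense to follow a trajectory for a very long time. However, solutions need not approach each other either, and a numerical error may persist forever.

On a fixed time interval, the complexity of initial value problems is well understood. For Lipschitz fields, accuracy $\varepsilon$ costs order $\varepsilon^{-1}$ evaluations deterministically and order $\varepsilon^{-2/3}$ with randomization (Kacewicz, 2006; Heinrich and Milla, 2008; Daun, 2011). The latter rate is attained by a two-stage scheme that evaluates the field at a random time (Kruse and Wu, 2017; Bochacik et al., 2021). In sampling, this scheme is known as the randomized midpoint method (Shen and Lee, 2019). More recently, Eisenmann et al. (2026) obtained order $5/2$ for an implicit randomized scheme, under a one-sided Lipschitz condition and additional smoothness.

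These results leave open how the cost must grow with the horizon $T$. The general bounds rely on Grönwall's lemma and are exponential in $LT$. Monotonicity removes the exponential, but the local errors still add up. Euler's method then costs order $(LT)^2$, and the randomized midpoint method at least $(LT)^{4/3}$. In this work, we determine the joint dependence on the horizon and the accuracy. We make the following contributions.

- We show in Proposition 1 that a monotone Lipschitz field acts almost like an affine map along any curve on which it dissipates little. As a result, the velocity is close to a piecewise polynomial even when $F$ is not differentiable.
- We introduce a randomized collocation method and bound its error in Theorem 1. The leading term of the bound **a)** has order $3/2$ in the step-size, **b)** does not grow with $T$ and **c)** requires no strong monotonicity. The resulting cost is $LT\varepsilon^{-2/3}$, up to a logarithmic factor.
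- We prove in Theorem 2 a matching lower bound for all adaptive randomized algorithms, and a polynomially larger one for deterministic algorithms.

**Notation.** We denote by $\mathcal H$ a separable real Hilbert space, for instance $\mathbb R^d$. For $\varphi:[0,1]\to\mathcal H$, we write $\|\varphi\|_2$ and $\|\varphi\|_\infty$ for its $L^2$ and supremum norms. The set $\mathcal P_j$ consists of the $\mathcal H$-valued polynomials of degree less than $j$, with $\mathcal P_0=\{0\}$. We set
$$\mathcal E_j(\varphi)=\min_{q\in\mathcal P_j}\|\varphi-q\|_2 .$$
For a random vector $X$, we write $\|X\|_{\mathbb L_2}=(\mathbb E\|X\|^2)^{1/2}$.

## 2 Understanding the growth of the error: the randomized midpoint method

The goal is to approximate the solution of
$$\dot x(t)=-F(x(t)),\qquad x(0)=x_0,\qquad 0\le t\le T,\tag{1}$$
using as few evaluations of $F$ as possible. We work under the following assumption.

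**Assumption 1.** The map $F:\mathcal H\to\mathcal H$ is $L$-Lipschitz and monotone, that is,
$$D(x,y):=\langle F(x)-F(y),x-y\rangle\ge0\qquad\text{for all }x,y\in\mathcal H.$$

We call $D$ the dissipation and put $M=\|F(x_0)\|$. For every lag $\tau>0$,
$$\frac{d}{dt}\|x(t+\tau)-x(t)\|^2=-2D\big(x(t+\tau),x(t)\big)\le0.\tag{2}$$
Letting $\tau\to0$ shows that $\|F(x(t))\|\le M$ for all $t\ge0$.

We say that a method has accuracy $\varepsilon$ if its root mean square error is at most $\varepsilon M/L$. When $F(x_*)=0$, we have $M/L\le\|x_0-x_*\|$. Thus $\varepsilon$ also bounds the error relative to the initial distance from an equilibrium.

Let $h=T/n$ be the step-size and set $\lambda=Lh$. The randomized midpoint method draws independent uniform variables $U_k\in[0,1]$ and sets
$$y_{k+1}=y_k-hF\big(y_k-U_khF(y_k)\big).$$
In units of $M/L$, each step has a bias of order $\lambda^3$ and a centered error of order $\lambda^2$. The usual analysis adds the former linearly and the latter in quadrature. This gives a global error of order $n\lambda^3+\sqrt n\,\lambda^2$, and hence
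$$n\asymp (LT)^{3/2}\varepsilon^{-1/2}+(LT)^{4/3}\varepsilon^{-2/3}.\tag{3}$$

The superlinear growth is not an artifact of the analysis. For $\mathcal H=\mathbb C$, $F(x)=-iLx$ and $x_0=1$, each step multiplies the iterate by $1+i\lambda-U_k\lambda^2$. This factor has variance $\lambda^4/12$, and its mean has modulus at least one. The variance of $y_n$ is therefore at least $n\lambda^4/12=(LT)^4/(12n^3)$.

In this example, the error comes from an analytic function, which a high-order method would integrate easily. The question is whether a field that is only Lipschitz can keep the velocity irregular at all times. Identity (2) suggests that it cannot, since it implies
$$\int_0^\infty D\big(x(t+\tau),x(t)\big)\,dt\le\tfrac12\tau^2M^2.\tag{4}$$
The next proposition turns this bound into regularity.

**Proposition 1.** *Let $F$ satisfy Assumption 1 and let $\varphi:[0,1]\to\mathcal H$ be bounded and measurable. Define*
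$$\Gamma(\varphi)=\frac12\int_0^1\!\!\int_0^1D\big(\varphi(u),\varphi(v)\big)\,du\,dv .$$
*Then, for every $j\ge1$,*
$$\mathcal E_j(F\circ\varphi)\le L\,\mathcal E_j(\varphi)+8j^2\sqrt{L\,\Gamma(\varphi)}.$$

The proof rests on a monotone counterpart of Zarantonello's inequality for nonexpansive maps (Zarantonello, 1971; see also Bruck, 1979).

To see how the proposition is used, let $\varphi$ be the exact solution over one step, rescaled to $[0,1]$. Since $\varphi$ is a primitive of $-hF\circ\varphi$, we have $\mathcal E_j(\varphi)\le h\,\mathcal E_{j-1}(F\circ\varphi)$. Iterating $p$ times gives
$$\mathcal E_p(F\circ\varphi)\lesssim\lambda^pM+p^2\sqrt{L\,\Gamma(\varphi)} .$$
By (4), the values of $\Gamma$ over all the steps add up to at most $hM^2/6$. Suppose that we integrate the polynomial part of the velocity exactly and sample only the remainder. For large $p$, the total variance should then be of order $p^4\lambda^3M^2/L^2$, whatever the value of $T$.

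This argument is only a guide. It concerns the exact solution and ignores the bias, which could still accumulate. The method of the next section addresses both points.

## 3 Randomized collocation for monotone flows

Fix integers $p,n\ge1$, and put $h=T/n$, $t_k=kh$, $m=4p^2$ and $y_0=x_0$. For $k=0,\dots,n-1$, we perform the following operations with fresh randomness.

1. Draw $S$ uniformly in $[0,1]$ and set $u_i=(i-1+S)/m$ for $i=1,\dots,m$. Let $\mathcal I\varphi\in\mathcal P_p$ be the least squares fit of a function $\varphi$ at these nodes. Starting from $q^0=0$, define
$$P^j(u)=y_k-h\int_0^uq^j(v)\,dv,\qquad q^{j+1}=\mathcal I(F\circ P^j).$$
Stop after $p$ iterations and set $q=q^p$, $P=P^p$.

2. Draw independent uniform variables $U_1,U_2,\dots$ in $[0,1]$ for as long as they decrease. Let $J$ be the largest integer with $U_1>\dots>U_J$. Set $\xi_{J+1}=0$ and
$$\xi_i=F\big(P(U_i)-h\xi_{i+1}\big)-q(U_i),\qquad i=J,\dots,1 .$$

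3. Define
$$Z(t_k+uh)=P(u)-h\,\mathbf 1\{U_1<u\}\,\xi_1\quad\text{for }u\in[0,1],\qquad y_{k+1}=Z(t_{k+1}).$$

Since $\mathbb E J=e-1$, a step uses fewer than $4p^3+2$ evaluations on average.

The first operation is a Picard iteration in a polynomial basis, as in Lee et al. (2018). Correcting a polynomial predictor by Monte Carlo is the strategy of Kacewicz (2006) and Heinrich and Milla (2008). The decreasing run goes back to von Neumann's (1951) sampler for the exponential law. Its role here is to make $Z$ satisfy the integral form of (1) exactly in conditional expectation.

We now state the main result of this paper.

**Theorem 1.** *Let $F$ satisfy Assumption 1. Set $\lambda=Lh$ and $\theta=LT\lambda\,(2\lambda^2)^p$, and assume that $p^2\lambda\le10^{-3}$ and $\theta\le10^{-4}$. Then, for every $t\in[0,T]$,*
$$\|Z(t)-x(t)\|_{\mathbb L_2}\le\Big(74\,p^2\lambda^{3/2}+22\sqrt\theta\Big)\frac ML .$$

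The horizon enters only through $\theta$, which decreases geometrically in $p$. This leads to the following choice of parameters.

**Corollary 1.** *Let $LT\ge1$ and $\varepsilon\in(0,1]$. If*
$$p=2+\left\lceil\frac{\log(LT)}{\log(1000\,\varepsilon^{-2/3})}\right\rceil\qquad\text{and}\qquad n=\big\lceil1000\,p^2LT\varepsilon^{-2/3}\big\rceil,$$
*then $\|Z(t)-x(t)\|_{\mathbb L_2}\le\varepsilon M/L$ for every $t\in[0,T]$. The expected number of evaluations is at most $5000\,p^5LT\varepsilon^{-2/3}$.*

Indeed, this choice gives $\lambda\le\varepsilon^{2/3}/(1000p^2)$ and $\theta\le LT\lambda^{p+1}\le\lambda^3$. We always have $p\le3+\log(LT)$. If $\varepsilon\le(LT)^{-\delta}$ for some $\delta>0$, then $p\le3+3/(2\delta)$ and no logarithm remains.

To the best of our knowledge, this is the first bound for Lipschitz monotone fields that combines the rate $\varepsilon^{-2/3}$ with a nearly linear dependence on $T$. For a fixed $p$, Theorem 1 gives a cost of order
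$$LT\varepsilon^{-2/3}+(LT)^{1+\frac1{2p+1}}\varepsilon^{-\frac2{2p+1}} .$$
Already for $p=1$, the first term of (3) is removed. Larger values of $p$ improve the exponent of $T$ although $F$ has no additional smoothness.

The proof is given in Appendix A, and we outline it here. Let $V$ be the sum of the mean squared local errors, and let $\Gamma_k$ be the dissipation of the numerical curve during step $k$. Omitting the terms that involve $\theta$, we establish
$$\mathbb E\|Z(t)-x(t)\|^2\lesssim V,\qquad V\lesssim p^4h^2L\sum_k\mathbb E\Gamma_k,\qquad\sum_k\mathbb E\Gamma_k\lesssim hM^2+LV .$$
The first inequality holds because the local errors are exactly centered. The second follows from Proposition 1. The third is the analogue of (4), obtained by comparing $Z$ with its own time shifts. When $p^2\lambda$ is small, the last two inequalities close and bound $V$ independently of $T$. Summing local errors through a telescoping quantity, and then absorbing the error that reappears on the right-hand side, is also used by Yu et al. (2023) for Langevin algorithms.

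## 4 Lower bounds for randomized and deterministic algorithms

We consider arbitrary algorithms that know $x_0$, $L$, $T$ and $\varepsilon$. They may evaluate $F$ at adaptively chosen points, perform any measurable computation, and stop at a random time. They return an estimate $\widehat X$ of $x(T)$.

**Theorem 2.** *Let $LT\ge6$, $0<\varepsilon\le10^{-7}$ and $d=5\lfloor LT/6\rfloor+2$. There is a unit vector $x_0\in\mathbb R^d$ with the following property. Suppose that an algorithm satisfies $\|\widehat X-x(T)\|_{\mathbb L_2}\le\varepsilon$ for every monotone $L$-Lipschitz field $F$ on $\mathbb R^d$ with $F(0)=0$. Then:*

**a)** *for one of these fields, it makes at least $10^{-6}LT\varepsilon^{-2/3}$ evaluations in expectation;*

**b)** *if it is deterministic, then for one of these fields it makes at least $10^{-9}LT/\varepsilon$ evaluations.*

The fields in this theorem have $M\le L$, so Corollary 1 applies to them with the same $\varepsilon$. The two results together determine the complexity.

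**Corollary 2.** *For $LT\ge6$ and $\varepsilon\le10^{-7}$, the dimension-free randomized complexity of problem (1) under Assumption 1 is of order $LT\varepsilon^{-2/3}$, up to a factor $O(\log^5(LT))$. For each fixed $\delta>0$, it is $\Theta(LT\varepsilon^{-2/3})$ in the range $\varepsilon\le(LT)^{-\delta}$.*

The proof of Theorem 2, given in Appendix B, follows Bakhvalov's (1959) method of hiding random signs in disjoint bumps. The difficulty is that a bump destroys monotonicity unless it comes with dissipation, and dissipation erases the effect of the bump. We resolve this by assigning a new coordinate to each unit of time. That coordinate is damped only while its own bumps are being visited.

## 5 Discussion of assumptions and outlook

Table 1 collects the bounds discussed above. We have not optimized the numerical constants or the power of $p$, and they are too large to guide the choice of a step-size in practice.

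**Table 1.** Number of evaluations for accuracy $\varepsilon$, up to constant factors, with $\Lambda=LT$.

| Method | Evaluations |
|---|---|
| Euler | $\Lambda^2\varepsilon^{-1}$ |
| Randomized midpoint | $\Lambda^{3/2}\varepsilon^{-1/2}+\Lambda^{4/3}\varepsilon^{-2/3}$ |
| Randomized collocation (Corollary 1) | $p^5\Lambda\,\varepsilon^{-2/3}$ |
| Lower bound, randomized (Theorem 2) | $\Lambda\,\varepsilon^{-2/3}$ |
| Lower bound, deterministic (Theorem 2) | $\Lambda\,\varepsilon^{-1}$ |

**Monotonicity.** This assumption serves two purposes. It prevents errors from being amplified, and it bounds the total irregularity of the velocity. We do not assume that $F$ is a gradient, that it is cocoercive, or that it has a zero.

**Autonomy.** It is essential that $F$ does not depend on time. Consider $\dot x=f(t)$, where $f$ is bounded by $M$ and is $LM$-Lipschitz. The field is constant in $x$, hence monotone. By the lower bound of Bakhvalov (1959), $n\ge LT$ evaluations leave an error of order $LMT^2n^{-3/2}$. The cost is then at least of order $(LT)^{4/3}\varepsilon^{-2/3}$.

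**Dimension.** Theorem 1 is dimension-free, whereas Theorem 2 uses a dimension proportional to $LT$. Our results do not determine the complexity in a fixed dimension.

**Remaining gaps.** We do not know whether a logarithmic factor is necessary when $\varepsilon$ is fixed and $T$ grows. For deterministic algorithms we prove only the lower bound, which suffices to separate the two settings.

## A The proof of the upper bound

Throughout this section, $\lambda=Lh\le1/20$, which follows from the hypotheses of Theorem 1. Let $\mathcal F_k$ be the $\sigma$-field generated by the first $k$ steps. Let $x_k(\cdot)$ be the exact solution of $\dot x=-F(x)$ with $x_k(t_k)=y_k$. For $u\in[0,1]$, we use the shorthand
$$Z_k(u)=Z(t_k+uh),\qquad\chi_k(u)=x_k(t_k+uh),\qquad g_k=F\circ\chi_k,\qquad M_k=\|F(y_k)\| .$$
The function $g_k$ is $\mathcal F_k$-measurable, and $\|g_k\|_\infty\le M_k$ by (2). Define the defect and its increments by
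$$R(t)=Z(t)-x_0+\int_0^tF(Z(s))\,ds,\qquad\rho_k(u)=R(t_k+uh)-R(t_k).$$
Finally, set $a_k=\|\rho_k\|_\infty$ for $k<n$, $a_n=0$, and
$$V=\sum_{k=0}^{n-1}\mathbb E\,a_k^2,\qquad\Gamma_k=\Gamma(Z_k).$$

For $t\ge t_k$, subtracting the integral equations of $Z$ and $x_k$ gives
$$\|Z(t)-x_k(t)\|\le\|R(t)-R(t_k)\|+L\int_{t_k}^t\|Z(s)-x_k(s)\|\,ds .$$
Taking suprema and using $(1-2\lambda)^{-1}\le1.2$, we get
$$\|Z_k-\chi_k\|_\infty\le1.2\,a_k,\qquad\sup_{t_k\le t\le\min(t_{k+2},T)}\|Z(t)-x_k(t)\|\le1.2\,(a_k+a_{k+1}).\tag{5}$$

We will also use the Legendre polynomials $\ell_0,\ell_1,\dots$, orthonormal on $[0,1]$. They satisfy $|\ell_i|\le\sqrt{2i+1}$ and $\|\ell_i'\|_2^2=2i(i+1)(2i+1)$, so that
$$\sum_{i<j}\|\ell_i\|_\infty^2\le j^2,\qquad\sum_{i<j}\|\ell_i'\|_2^2=j^2(j^2-1).\tag{6}$$

### A.1 Some preliminary results

The proofs of the following four lemmas are postponed to Section A.3.

**Lemma 1 (Local error).** *The variables $y_k$ and $a_k$ are bounded. Moreover, $\mathbb E[\rho_k(u)\mid\mathcal F_k]=0$ for every $u\in[0,1]$, and*
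$$\mathbb E[a_k^2\mid\mathcal F_k]^{1/2}\le h\big(6\,\mathcal E_p(g_k)+3(\sqrt2\lambda)^pM_k\big).$$

**Lemma 2 (Global error).** *For every $t\in[0,T]$, we have $\mathbb E\|Z(t)-x(t)\|^2\le2V$.*

**Lemma 3 (Total dissipation).** *We have $\sum_{k<n}\mathbb E\Gamma_k\le hM^2/3+20LV$.*

**Lemma 4 (Approximation of the velocity).** *Almost surely,*
$$\mathcal E_p(g_k)\le\lambda^pM_k+9p^2\sqrt{L\Gamma_k}+3La_k .$$

### A.2 Proof of Theorem 1

Put $v=L\sqrt V$, which is finite by Lemma 1. Lemmas 1 and 4 yield
$$\|a_k\|_{\mathbb L_2}\le h\Big(54p^2\sqrt{L\,\mathbb E\Gamma_k}+18L\|a_k\|_{\mathbb L_2}+9(\sqrt2\lambda)^p\|M_k\|_{\mathbb L_2}\Big).$$
Since $M_k\le M+L\|y_k-x(t_k)\|$, Lemma 2 gives $\|M_k\|_{\mathbb L_2}\le M+\sqrt2\,v$.

We multiply the last display by $L$ and take the Euclidean norm with respect to $k$. Using Lemma 3 and the identity $\theta=n\lambda^2(2\lambda^2)^p$, we arrive at
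$$\begin{aligned}
v&\le54p^2\lambda\sqrt{\lambda M^2/3+20v^2}+18\lambda v+9\sqrt\theta\,(M+\sqrt2\,v)\\
&\le\big(31.2\,p^2\lambda^{3/2}+9\sqrt\theta\big)M+\big(260\,p^2\lambda+13\sqrt\theta\big)v .
\end{aligned}$$
Under the hypotheses of the theorem, the coefficient of $v$ on the right is less than $0.4$. Therefore,
$$v\le\big(52p^2\lambda^{3/2}+15\sqrt\theta\big)M .$$
By Lemma 2, the error is at most $\sqrt2\,v/L$, which proves the theorem. ∎

### A.3 Proofs of the technical results

#### A.3.1 Proof of Proposition 1 (almost affine behavior)

For a probability measure $\mu$ on $[0,1]$, write $\mu\varphi=\int\varphi\,d\mu$ and define
$$\gamma(\mu)=\frac12\iint D(\varphi(u),\varphi(v))\,d\mu(u)\,d\mu(v)=\mu\langle F\circ\varphi,\varphi\rangle-\langle\mu(F\circ\varphi),\mu\varphi\rangle .$$
We first show that
$$\|\mu(F\circ\varphi)-F(\mu\varphi)\|\le2\sqrt{L\gamma(\mu)}.\tag{7}$$
For every $z\in\mathcal H$, monotonicity gives
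$$0\le\int D(\varphi(u),z)\,d\mu(u)=\gamma(\mu)+\langle\mu(F\circ\varphi)-F(z),\mu\varphi-z\rangle .$$
Let $w=\mu(F\circ\varphi)-F(\mu\varphi)$ and choose $z=\mu\varphi+w/(2L)$. Then $\|F(z)-F(\mu\varphi)\|\le\|w\|/2$, so the last inner product is at most $-\|w\|^2/(4L)$. This proves (7).

Now let $\Pi$ be the orthogonal projection onto $\mathcal P_j$, and put $\kappa=j^2$. The kernel $\Phi(u,v)=\sum_{i<j}\ell_i(u)\ell_i(v)$ of $\Pi$ satisfies $\int_0^1\Phi(u,v)\,dv=1$, and $|\Phi|\le\kappa$ by (6). Hence, for each $u$,
$$\mu_u=\frac{\delta_u+\kappa\,dv}{\kappa+1}\qquad\text{and}\qquad\nu_u=\frac{(\kappa+\Phi(u,v))\,dv}{\kappa+1}$$
are probability measures. For every bounded measurable $\psi$, they satisfy $(\kappa+1)(\mu_u\psi-\nu_u\psi)=\psi(u)-\Pi\psi(u)$.

Applying (7) to both measures and using the Lipschitz property, we get
$$\big\|(F\circ\varphi)(u)-\Pi(F\circ\varphi)(u)\big\|\le L\|\varphi(u)-\Pi\varphi(u)\|+2(\kappa+1)\sqrt L\,\Big(\sqrt{\gamma(\mu_u)}+\sqrt{\gamma(\nu_u)}\Big).$$
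Since $D\ge0$ and the density of $\nu_u$ is at most $2\kappa/(\kappa+1)$, we have $(\kappa+1)^2\gamma(\nu_u)\le4\kappa^2\Gamma(\varphi)$. Furthermore,
$$(\kappa+1)^2\gamma(\mu_u)=\kappa\int_0^1D(\varphi(u),\varphi(v))\,dv+\kappa^2\Gamma(\varphi).$$
The integral of this expression over $u$ equals $(2\kappa+\kappa^2)\Gamma(\varphi)\le3\kappa^2\Gamma(\varphi)$. Taking $L^2$ norms in $u$ and noting that $2(\sqrt3+2)\le8$ completes the proof. ∎

#### A.3.2 Proof of Lemma 1 (local error)

We condition on $\mathcal F_k$ and write $g$, $\chi$, $\rho$ for $g_k$, $\chi_k$, $\rho_k$.

*The least squares fit.* Let $Q\in\mathcal P_p$. By (6) and the Cauchy–Schwarz inequality, $\|Q'\|_2\le p^2\|Q\|_2$. Each interval $[(i-1)/m,i/m]$ contains the node $u_i$, so
$$\Big|\frac1m\sum_{i=1}^m\|Q(u_i)\|^2-\|Q\|_2^2\Big|\le\frac2m\|Q\|_2\|Q'\|_2\le\frac12\|Q\|_2^2 .$$
The operator $\mathcal I$ is an orthogonal projection for the discrete norm. It follows that $\|\mathcal I\varphi\|_2^2\le\frac2m\sum_i\|\varphi(u_i)\|^2$. Consequently,
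$$\|\mathcal I\varphi\|_2\le\sqrt2\,\|\varphi\|_\infty,\qquad\mathbb E\|\mathcal I\varphi\|_2^2\le2\|\varphi\|_2^2,\tag{8}$$
where the second inequality is for functions $\varphi$ that do not depend on $S$.

*The predictor.* Let $Q$ now be the orthogonal projection of $g$ onto $\mathcal P_p$. Put $\eta=g-Q$ and $\delta_j=\|q^j-Q\|_2$. Then $\|\eta\|_2=\mathcal E_p(g)$ and $\delta_0\le M_k$. Since $\chi(u)=y_k-h\int_0^ug$, we have
$$\|F\circ P^j-g\|_\infty\le\lambda\|q^j-g\|_2\le\lambda(\delta_j+\|\eta\|_2).$$
The identity $q^{j+1}-Q=\mathcal I\eta+\mathcal I(F\circ P^j-g)$ and (8) then give
$$\delta_{j+1}\le\|\mathcal I\eta\|_2+\sqrt2\lambda\,(\delta_j+\|\eta\|_2).$$
Iterating this inequality and applying the second part of (8) to $\eta$, we obtain
$$\|\delta_p\|_{\mathbb L_2}\le(\sqrt2\lambda)^pM_k+\frac{\sqrt2(1+\lambda)}{1-\sqrt2\lambda}\|\eta\|_2\le(\sqrt2\lambda)^pM_k+1.6\,\|\eta\|_2 .$$
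The residual $r=F\circ P-q$ satisfies $\|r\|_2\le(1+\lambda)(\delta_p+\|\eta\|_2)$. Therefore,
$$\big(\mathbb E\|r\|_2^2\big)^{1/2}\le(1+\lambda)\big(2.6\,\mathcal E_p(g)+(\sqrt2\lambda)^pM_k\big).\tag{9}$$

*The corrector.* We condition also on $S$, so that $q$ and $P$ are fixed. We regard $(U_i)$ as an infinite sequence. Let $\tilde\xi$ be the vector obtained in place of $\xi_1$ from the shifted sequence $(U_2,U_3,\dots)$, and set
$$\tilde Z(u)=P(u)-h\,\mathbf 1\{U_2<u\}\,\tilde\xi .$$
The pair $(\tilde\xi,\tilde Z)$ has the law of $(\xi_1,Z_k)$ and is independent of $U_1$. If $U_2<U_1$, then $\xi_2=\tilde\xi$. Otherwise $J=1$ and $\xi_2=0$. In both cases,
$$\xi_1=F(\tilde Z(U_1))-q(U_1).\tag{10}$$
Integrating over $U_1$ gives
$$\mathbb E\big[\mathbf 1\{U_1<u\}\,\xi_1\big]=\int_0^u\big(\mathbb E F(Z_k(v))-q(v)\big)\,dv .$$
On the other hand, the definitions of $Z_k$ and $R$ yield
$$\rho(u)=-h\,\mathbf 1\{U_1<u\}\,\xi_1+h\int_0^u\big(F(Z_k(v))-q(v)\big)\,dv .\tag{11}$$
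Thus $\rho(u)$ is centered.

The recursion for $\xi_i$ implies $\|\xi_1\|\le\|r\|_\infty/(1-\lambda)$. Together with (6) and (8), this shows by induction on $k$ that all the variables are bounded, which justifies the expectations above.

By (10), $\|\xi_1\|\le\|r(U_1)\|+\lambda\|\tilde\xi\|$, and hence $\|\xi_1\|_{\mathbb L_2}\le\|r\|_2/(1-\lambda)$. By (11), $a_k\le h(1+\lambda)\|\xi_1\|+h\|r\|_2$. Combining the two bounds gives
$$\|a_k\|_{\mathbb L_2}\le\frac{2h}{1-\lambda}\,\|r\|_2 .$$
It remains to average over $S$ and use (9), together with $2(1+\lambda)/(1-\lambda)\le2.22$. ∎

#### A.3.3 Proof of Lemma 2 (global error)

For $t\in[t_k,t_{k+1}]$, write $\rho(t)=R(t)-R(t_k)$ and $W=Z-\rho$. Then $W(t_k)=y_k$ and $\dot W=-F(Z)$ almost everywhere. By monotonicity,
$$\frac d{dt}\|W-x\|^2=-2\langle F(Z)-F(x),Z-x-\rho\rangle\le2\langle F(Z)-F(x),\rho\rangle .$$
The vector $\rho(t)$ is centered given $\mathcal F_k$, while $x(t)$ and $x_k(t)$ are $\mathcal F_k$-measurable. Using (5), we get
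$$\mathbb E\langle F(Z)-F(x),\rho\rangle=\mathbb E\langle F(Z)-F(x_k),\rho\rangle\le1.2L\,\mathbb E a_k^2 .$$
Similarly, $\|W-x_k\|\le1.2\lambda a_k$ by (5), so that
$$\mathbb E\langle W-x,\rho\rangle=\mathbb E\langle W-x_k,\rho\rangle\le1.2\lambda\,\mathbb E a_k^2 .$$
Expanding $\|Z-x\|^2=\|W-x+\rho\|^2$, we arrive at
$$\mathbb E\|Z(t)-x(t)\|^2\le\mathbb E\|y_k-x(t_k)\|^2+(1+4.8\lambda)\,\mathbb E a_k^2 .$$
Since $1+4.8\lambda\le2$, the claim follows by induction on $k$. ∎

#### A.3.4 Proof of Lemma 3 (total dissipation)

Fix $\tau\in(0,h]$. For $t\in[0,T-\tau]$, define
$$\omega(t)=-\int_t^{t+\tau}F(Z(s))\,ds,\qquad\zeta(t)=R(t+\tau)-R(t),\qquad G(t)=F(Z(t+\tau))-F(Z(t)).$$
Then $Z(t+\tau)-Z(t)=\omega(t)+\zeta(t)$, and $\dot\omega=-G$ almost everywhere. Hence
$$\int_0^{T-\tau}D\big(Z(t+\tau),Z(t)\big)\,dt\le\frac12\|\omega(0)\|^2+\int_0^{T-\tau}\langle G(t),\zeta(t)\rangle\,dt .\tag{12}$$

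Let $t\in[t_k,t_{k+1})$. The vector $\zeta(t)$ is a signed sum of values of $\rho_k$ and $\rho_{k+1}$. It is therefore centered given $\mathcal F_k$, and $\|\zeta(t)\|\le2(a_k+a_{k+1})$. By (5), $G(t)$ lies within $2.4L(a_k+a_{k+1})$ of the $\mathcal F_k$-measurable vector $F(x_k(t+\tau))-F(x_k(t))$. It follows that
$$\mathbb E\langle G(t),\zeta(t)\rangle\le4.8L\,\mathbb E(a_k+a_{k+1})^2\le9.6L\,\big(\mathbb E a_k^2+\mathbb E a_{k+1}^2\big).$$
The last integral in (12) thus has expectation at most $19.2\lambda V$.

On $[0,h]$, we have $\|F(Z)\|\le M+1.2La_0$, which gives
$$\tfrac12\mathbb E\|\omega(0)\|^2\le\tau^2M^2+1.44\lambda^2V .$$
Altogether, the left-hand side of (12) has expectation at most $\tau^2M^2+20\lambda V$.

Finally, a change of variables shows that
$$\Gamma_k=\frac1{h^2}\int_0^h\int_{t_k}^{t_{k+1}-\tau}D\big(Z(t+\tau),Z(t)\big)\,dt\,d\tau .$$
Since $D\ge0$, summing over $k$ yields
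$$\sum_{k<n}\mathbb E\Gamma_k\le\frac1{h^2}\int_0^h\big(\tau^2M^2+20\lambda V\big)\,d\tau=\frac{hM^2}3+20LV .\qquad∎$$

#### A.3.5 Proof of Lemma 4 (approximation of the velocity)

Let $1\le j\le p$. We apply Proposition 1 to $Z_k$ and use (5) twice:
$$\begin{aligned}
\mathcal E_j(g_k)&\le\mathcal E_j(F\circ Z_k)+1.2La_k\\
&\le L\,\mathcal E_j(Z_k)+8p^2\sqrt{L\Gamma_k}+1.2La_k\\
&\le L\,\mathcal E_j(\chi_k)+8p^2\sqrt{L\Gamma_k}+2.4La_k .
\end{aligned}$$
If $Q\in\mathcal P_{j-1}$, then $u\mapsto y_k-h\int_0^uQ$ belongs to $\mathcal P_j$. It differs from $\chi_k$ by at most $h\|g_k-Q\|_2$ at every point. Hence $L\,\mathcal E_j(\chi_k)\le\lambda\,\mathcal E_{j-1}(g_k)$.

Iterating from $\mathcal E_0(g_k)\le M_k$, we obtain
$$\mathcal E_p(g_k)\le\lambda^pM_k+\frac{8p^2\sqrt{L\Gamma_k}+2.4La_k}{1-\lambda}.$$
The claim follows since $\lambda\le1/20$. ∎

## B The proof of the lower bounds

Let $K=\lfloor LT/6\rfloor$, so that $K\ge LT/12$. We construct $6$-Lipschitz fields and follow their solutions until time $K$. Multiplying such a field by $K/T$ makes it $L$-Lipschitz and changes the final time to $T$.

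### B.1 The family of hard instances

Put $\ell=2K+1$, and regard $\mathbb C^\ell$ as a real Euclidean space with coordinates indexed by $j=-K,\dots,K$. Let $B$ be the diagonal operator with entries $2\pi ij/\ell$, which is skew-symmetric. Define
$$A=K^{-1}I+B,\qquad z_0=\ell^{-1/2}(1,\dots,1),\qquad z(t)=e^{-tA}z_0 .$$
Note that $\|A\|\le\sqrt{1+\pi^2}<4$. The next lemma shows that this bounded curve does not return close to its past.

**Lemma 5.** *For $s,t\in[0,K]$, we have $\|z(t)\|\ge1/e$ and*
$$\tfrac13\min\{1,|t-s|\}\le\|z(t)-z(s)\|\le4|t-s| .$$

Fix an integer $N\ge1$, and set $\alpha=K^{-1/2}$ and $r=1/(300N)$. For $1\le k\le K$ and $1\le j\le N$, let $s_{kj}=k-\frac12+\frac j{50N}$ and define
$$\psi_k(z)=\min\big\{1,\ \big(2-12\|z-z(k-\tfrac12)\|\big)_+\big\},\qquad b_{kj}(z)=\big(r-\|z-z(s_{kj})\|\big)_+ .$$
Lemma 5 has three consequences.

- The sets $\{\psi_k>0\}$ are pairwise disjoint, because they are open balls of radius $1/6$ whose centers are at least $1/3$ apart.
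- The set $\{b_{kj}>0\}$ is contained in $\{\psi_k=1\}$, because $4/50+r\le1/12$.
- The sets $\{b_{kj}>0\}$ are pairwise disjoint, because for a given $k$ their centers are at least $1/(150N)=2r$ apart.

Let $\operatorname{clip}$ denote the projection of $\mathbb R$ onto $[-\alpha/24,\alpha/24]$. For $\sigma\in\{-1,1\}^{K\times N}$, we define a field on $\mathbb C^\ell\times\mathbb R^K\cong\mathbb R^{5K+2}$ by $F_\sigma(z,w)=(Az,G_1,\dots,G_K)$, where
$$G_k(z,w)=w_k-\big(1-\psi_k(z)^2\big)\operatorname{clip}(w_k)-\alpha\sum_{j=1}^N\sigma_{kj}\,b_{kj}(z).$$
The initial point is the unit vector $x_0=(z_0,0)$.

**Lemma 6.** *Each $F_\sigma$ is monotone and $6$-Lipschitz, and $F_\sigma(0)=0$. There are numbers $\beta_{kj}\ge\alpha/(10^6N^2)$, independent of $\sigma$, such that the solution of (1) satisfies*
$$w_k(K)=\sum_{j=1}^N\beta_{kj}\,\sigma_{kj},\qquad k=1,\dots,K .$$

### B.2 Proof of Theorem 2

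A point $(z,w)$ satisfies $b_{kj}(z)>0$ for at most one pair $(k,j)$. An evaluation at this point depends on $\sigma$ only through $\sigma_{kj}$, and we say that it reveals this sign. Thus each evaluation reveals at most one of the $KN$ signs.

*Randomized algorithms.* Take $N=\lfloor\varepsilon^{-2/3}/(2\cdot10^4)\rfloor\ge1$, and draw the signs independently and uniformly. Suppose that the algorithm makes at most $KN/2$ evaluations in expectation on each $F_\sigma$.

Condition on its internal randomness and on the signs revealed when it stops. This determines its output, while the remaining signs are still independent and uniform. By Lemma 6,
$$\mathbb E\|\widehat X-x(K)\|^2\ge\mathbb E\sum_{(k,j)\text{ not revealed}}\beta_{kj}^2\ge\frac{KN}2\cdot\frac{\alpha^2}{10^{12}N^4}=\frac1{2\cdot10^{12}N^3}\ge4\varepsilon^2 .$$
This contradicts the assumed accuracy. Therefore, on some $F_\sigma$, the expected number of evaluations exceeds
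$$\frac{KN}2\ge\frac12\cdot\frac{LT}{12}\cdot\frac{\varepsilon^{-2/3}}{4\cdot10^4}\ge10^{-6}LT\varepsilon^{-2/3}.$$

*Deterministic algorithms.* Take $N=\lfloor1/(4\cdot10^6\varepsilon)\rfloor\ge1$, and run the algorithm on the field whose signs all equal $+1$. Suppose that it makes at most $KN/2$ evaluations.

Reversing all the unrevealed signs does not change the output. By Lemma 6 and the Cauchy–Schwarz inequality, it moves $x(K)$ by at least
$$\frac2{\sqrt K}\sum_{(k,j)\text{ not revealed}}\beta_{kj}\ge\frac1{10^6N}\ge4\varepsilon .$$
On one of the two fields, the error is then at least $2\varepsilon$, a contradiction. The algorithm must therefore make more than $KN/2\ge10^{-9}LT/\varepsilon$ evaluations. ∎

### B.3 Proofs of the technical lemmas

#### B.3.1 Proof of Lemma 5 (separation of the curve)

We have $z(t)=e^{-t/K}\hat z(t)$, where $\hat z(t)=e^{-tB}z_0$ is a unit vector. This gives $1/e\le\|z(t)\|\le1$. The upper bound in the lemma then follows from $\|A\|\le4$.

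For the lower bound, put $u=|t-s|$ and observe that
$$\|\hat z(t)-\hat z(s)\|^2=\frac4\ell\sum_{j=-K}^K\sin^2\frac{\pi ju}\ell=2-\frac{2\sin(\pi u)}{\ell\sin(\pi u/\ell)} .$$
We use the inequality $\sin y\ge2y/\pi$, valid on $[0,\pi/2]$. If $u\le1$, the middle expression is at least $\frac43(1-\ell^{-2})u^2\ge u^2$. If $1\le u\le K$, then $\ell\sin(\pi u/\ell)\ge2u\ge2$, so the right-hand expression is at least $1$. Finally,
$$\|z(t)-z(s)\|^2\ge e^{-(t+s)/K}\|\hat z(t)-\hat z(s)\|^2\ge e^{-2}\min\{1,u^2\},$$
and the claim follows since $e<3$. ∎

#### B.3.2 Proof of Lemma 6 (properties of the hard instances)

Since $\|z(k-\frac12)\|\ge1/e>1/6$, all the functions $\psi_k$ and $b_{kj}$ vanish at the origin. Hence $F_\sigma(0)=0$.

The field $F_\sigma$ is Lipschitz, so it suffices to examine its Jacobian almost everywhere. The component $G_k$ depends only on $z$ and $w_k$, and
$$\psi_k^2\le\frac{\partial G_k}{\partial w_k}\le1,\qquad\|\nabla_zG_k\|\le2\psi_k\cdot12\cdot\frac\alpha{24}+\alpha\,\mathbf 1\{\psi_k=1\}\le2\alpha\psi_k .$$
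At each point, at most one $\psi_k$ is nonzero. The Jacobian therefore has norm at most $4+2\alpha\le6$. Its quadratic form in a direction $(\zeta,\eta)$ is at least
$$\frac{\|\zeta\|^2}K+\sum_{k=1}^K\big(\psi_k^2\eta_k^2-2\alpha\psi_k\|\zeta\|\,|\eta_k|\big)\ge\Big(\frac1K-\alpha^2\Big)\|\zeta\|^2=0 .$$
Thus $F_\sigma$ is monotone and $6$-Lipschitz.

The first component of the solution is $z(t)$. As long as $|w_k|\le\alpha/24$, the coordinate $w_k$ solves the linear equation
$$\dot w_k=-\psi_k(z(t))^2\,w_k+\alpha\sum_{j=1}^N\sigma_{kj}\,b_{kj}(z(t)),\qquad w_k(0)=0 .$$
By Lemma 5, both terms on the right vanish for $t\in[0,K]$ outside $(k-1,k)$. The solution of this equation is therefore bounded by $\alpha r<\alpha/24$, and the equation holds on all of $[0,K]$.

Variation of constants gives the announced formula, with
$$\beta_{kj}=\alpha\int_0^Kb_{kj}(z(t))\exp\Big(-\int_t^K\psi_k(z(s))^2\,ds\Big)\,dt .$$
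The exponential factor is at least $1/e$, and $b_{kj}(z(t))\ge(r-4|t-s_{kj}|)_+$ by Lemma 5. Hence
$$\beta_{kj}\ge\frac{\alpha r^2}{4e}\ge\frac\alpha{10^6N^2},$$
which completes the proof of the lemma. ∎
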